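\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\RCA}{\mathrm{RCA}}
\newcommand{\WKL}{\mathrm{WKL}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\TT}{\mathrm{TT}}
\newcommand{\ind}{\mathrm{I}}
\newcommand{\bd}{\mathrm{B}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ext}{\trianglelefteq}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\tuple}[1]{\langle#1\rangle}

\title{Ramsey's theorem for pairs and linear simulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

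\begin{document}
\maketitle

\begin{abstract}
We show that, compared with $\Sigma_2$ collection, Ramsey's theorem for pairs shortens proofs of first-order sentences by at most a constant factor. More generally, a proof of size $n$ of a $\Pi^1_1$ sentence $\gamma$ in $\WKL_0+\RT^2_2$ can be turned into a proof of size $O(n+|\gamma|^2)$ in $\RCA_0+\bd\Sigma^0_2$. If $\gamma$ is $\forall\Sigma^0_2$, it can be turned into a proof of size $O(n)+|\gamma|^{O(1)}$ in $\RCA_0$. The bounds known before were polynomial in $n$.

The $\Pi^1_1$ result extends to any number $k$ of colours, standard or not, and identifies the $\Pi^1_1$ consequences of $\RT^2_k$. We also show that conservativity fails for the tree theorem for pairs, and for sentences asserting the unique existence of a set.

\medskip\noindent
{\bf MSC classes} Primary: 03F20, 03B30, 03F35 Secondary: 05D10, 03F30, 03H15
\end{abstract}

A conservation theorem says that an axiom can be removed from proofs of certain sentences, but not what the removal costs. For $\RT^2_2$, Ramsey's theorem for pairs and two colours, this cost was studied by Ko\l odziejczyk, Wong and Yokoyama~\cite{KWY}. Strengthening a conservation theorem of Patey and Yokoyama~\cite{PY}, they gave a polynomial-time algorithm that converts proofs of $\forall\Sigma^0_2$ sentences from $\WKL_0+\RT^2_2$ to $\RCA_0$.

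For more complex sentences one has to take into account the collection principle $\bd\Sigma^0_2$, which follows from $\RT^2_2$~\cite{Hirst}. Le Hou\'erou, Patey and Yokoyama~\cite{LPY} proved conservativity over $\RCA_0+\bd\Sigma^0_2$ for $\forall\Sigma^0_3$ sentences, and Le Hou\'erou and Patey~\cite{LP1} found a polynomial-time translation for that class. Very recently, Hwang~\cite{Hwang} proved conservativity for all $\Pi^1_1$ sentences. By an observation recorded in \cite[Section~8]{LPY}, this brings a polynomial-time translation with it. For arbitrarily many colours, $\Pi^1_1$-conservativity over $\bd\Sigma^0_3$ is due to Slaman and Yokoyama~\cite{SY}, and a polynomial-time version is announced in~\cite{IY}. All these results leave open whether Ramsey's theorem gives, say, a quadratic speedup.

Our main result is that it does not. A proof $\pi$ of a $\Pi^1_1$ sentence $\gamma$ in $\WKL_0+\RT^2_2$ can be converted into a proof of size $O(|\pi|+|\gamma|^2)$ in $\RCA_0+\bd\Sigma^0_2$ (Theorem~\ref{thm:main}). If $\gamma$ is first-order, the second term disappears, so the shortest proofs of $\gamma$ in $\WKL_0+\RT^2_2$ and in $\bd\Sigma_2$ have the same size up to a constant factor. In the original setting of~\cite{KWY}, where $\gamma$ is $\forall\Sigma^0_2$ and the target is $\RCA_0$, we get $O(|\pi|)+|\gamma|^{O(1)}$ (Theorem~\ref{thm:rca}). The dependence on $|\pi|$ is optimal, because each target theory is contained in the theory it simulates. We do not know whether the term $|\gamma|^2$ can be dropped for all $\Pi^1_1$ sentences. Bounds of this precision depend on syntactic conventions; ours, fixed below, are a textbook Hilbert calculus and finite axiomatizations.

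The theorem covers every number of colours. For $k\ge2$, possibly nonstandard, the exact price of $\RT^2_k$ turns out to be $\bd\Sigma^0_2$ together with $\Sigma^0_3$ collection over $k$ indices. The theorems of Hwang and of Slaman and Yokoyama are the two ends of this range, and the simulation is linear throughout.

The proof uses none of the conservation theorems above, and no bounds on $\alpha$-large sets. Its combinatorial part is a finite version of the first-jump control of Cholak, Jockusch and Slaman~\cite{CJS}, with requirements treated in blocks as in~\cite{CSY}. We compute jumps inside a model of $\WKL^*_0$, an idea from \cite{Bel,FKWY}. Finite families of candidate initial segments are used for a similar purpose by Patey~\cite{Patey}. We know Hwang's work only from the account in~\cite{Patey}, and we claim no priority for the two-colour case of our combinatorial lemma, which may well overlap with it.

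Finally, we show that two natural strengthenings of the $\Pi^1_1$ result are false. The tree theorem for pairs $\TT^2_2$, which is $\forall\Pi^0_4$-conservative over $\RCA_0+\bd\Sigma^0_2$ by~\cite{LP2}, is not $\Pi_5$-conservative, even over $\RCA_0+\ind\Sigma^0_2$. Moreover, the theorem of Simpson, Tanaka and Yamazaki~\cite{STY} on sentences of the form $\forall X\,\exists!Y\,\varphi$ has no analogue over $\bd\Sigma^0_2$.

Section~\ref{sec:gen} sets up a form of forcing that has linear cost. The simulations in $\RCA_0+\bd\Sigma^0_2$ and in $\RCA_0$ occupy Sections~\ref{sec:main} and~\ref{sec:rca}, and the two counterexamples are in Section~\ref{sec:limits}.

\begin{center}
*
\end{center}

For background on fragments of arithmetic, see \cite{HP,Kaye,SOSOA}. The languages of first- and second-order arithmetic are $\lang_1$ and $\lang_2$. Equality is primitive for numbers only. We include a symbol $\tuple{x,y}$ for Cantor's pairing function; this matters only in Section~\ref{sec:rca}. A $\Pi^1_1$ sentence has the form $\forall X\,\varphi(X)$ with $\varphi$ arithmetical. A $\forall\Sigma^0_n$ sentence is the universal closure of a $\Sigma^0_n$ formula.

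Inside a model with first-order part $M$, ``finite'' means coded and ``infinite'' means unbounded. We write $\Sigma_n(A)$, $\Delta_n(A)$ also for the families of subsets of $M$ so definable with number parameters, and $X\le_T A$ for $X\in\Delta_1(A)$. The jump $A'$ is the halting set relative to $A$. The theory $\RCA^*_0$ of~\cite{SS} has $\Delta^0_1$ comprehension, $\Delta^0_0$ induction and exponentiation, and it proves $\bd\Sigma^0_1$. Adding Weak K\"onig's Lemma gives $\WKL^*_0$. We use four standard facts.

\begin{enumerate}[(F1)]
\item If $(M,A)\models\bd\Sigma_2(A)$, then $(M,\Delta_2(A))\models\RCA^*_0$, the limit lemma holds relative to $A$, and $\Sigma_n(A')=\Sigma_{n+1}(A)$ for $n\ge1$.
\item Let $(M,\W)\models\RCA^*_0$. Say that $Z\in\W$ \emph{has a jump} if $Z'\in\W$. In that case $\Sigma_1(Z)\subseteq\W$ and $(M,\Delta_1(Z))\models\RCA_0+\bd\Sigma^0_2$.
\item (Chong and Mourad~\cite{CM}.) In $\RCA^*_0$, each $\Sigma^0_1$ partial function from $[0,c)$ to $[0,k)$, where $k\ge1$, has a coded total extension. Indeed, otherwise $\bd\Sigma^0_1$ would give a finite part of the function that contradicts all $k^c$ candidates.
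\item In $\RCA^*_0$, let $a_0<a_1<\cdots$ be generated by a $\Delta^0_1$ rule that always supplies a next term. The indices for which $a_i$ exists may form a proper cut. Still, the terms form a set, since membership of $x$ can be tested by inspecting the subsets of $[0,x]$. This set has no maximum, so it is infinite.
\end{enumerate}

Proofs are sequences of formulas in the calculus of Mendelson~\cite{Men}, with one or two sorts. Its logical symbols are $\neg,\to,\forall$, and its rules are modus ponens and generalization. It has three propositional axiom schemes and the schemes
\[
\forall v\,\psi\to\psi[t/v],\qquad \forall v\,(\psi\to\chi)\to(\psi\to\forall v\,\chi),
\]
with the usual provisos. The equality axioms for the symbols of a theory are counted among its axioms. As in~\cite{KWY}, size $|\cdot|$ is the number of symbols, a variable being one symbol. \emph{In statements about size, theories are finitely axiomatized.} The choice of a finite axiomatization affects proof size only by an additive constant. A proof that uses the customary schemes can be brought to this form at an additive cost polynomial in the total size of the instances used.

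\begin{defn}
A theory $S$ \emph{linearly simulates} a theory $T$ with respect to $\Gamma$, \emph{with overhead} $g$, if some polynomial-time algorithm turns each $T$-proof $\pi$ of a sentence $\gamma\in\Gamma$ into an $S$-proof of $\gamma$ of size $O(|\pi|+g(|\gamma|))$. If $g=0$, we say \emph{without overhead}.
\end{defn}

\section{Generic expansions}\label{sec:gen}

Translating proofs by formalized forcing is a method due to Avigad~\cite{Avi}. In the form given to it in~\cite{KWY}, translated formulas carry side conditions on their free variables, and each line of a proof calls on lemmas proved by induction on formulas. Both features can cost more than linear size. To avoid them, we let every object be a name, leave terms untouched, and build the basic properties of forcing into the shape of the translation. The last device is a variant of Fitting's embedding of classical logic in S4~\cite{Fit}.

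\begin{defn}
Let $S\subseteq S^+$ be finite theories, where $\lang(S^+)$ extends $\lang(S)$ by finitely many relation symbols. We call $S^+$ a \emph{generic expansion} of $S$ if there are $\lang(S)$ formulas $\mathrm{Cond}(p)$, $q\ext p$, and $\rho_R(p,\bar v)$ for each new symbol $R$, such that in every countable model of $S$:
\begin{enumerate}[(i)]
\item $\mathrm{Cond}$ and $\ext$ define a nonempty preorder;
\item if a filter $G$ meets all dense sets definable with parameters, then the relations $R^G=\{\bar v:\exists p{\in}G\ \rho_R(p,\bar v)\}$ expand the model to a model of $S^+$.
\end{enumerate}
\end{defn}

An extension by definitions of relations is an example, with a trivial preorder. Note that (ii) is purely semantic.

\begin{thm}\label{thm:gen}
If $S^+$ is a generic expansion of $S$, then $S$ linearly simulates $S^+$ with respect to $\lang(S)$ sentences, without overhead.
\end{thm}

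We may assume that each $\rho_R$ is closed downwards in $p$. We may also assume that all objects of the relevant sort are conditions: put the others in a single class at the top, and make $\rho_R$ false there. We \emph{reserve} three variables $p,q,r$ of that sort, and finitely many further variables to serve as the bound variables of $\ext$ and $\rho_R$. Up to a permutation of variables, no reserved variable occurs in the proof to be translated.

Call an $\lang(S)$ formula $\alpha$ \emph{admissible} if $r$ does not occur in it and no reserved variable other than $p$ is free in it. For such $\alpha$, put
\[
\Box\alpha\ :=\ \forall q\,\bigl(q\ext p\to\forall p\,(p\ext q\to\alpha)\bigr),\qquad \Diamond\alpha\ :=\ \neg\Box\neg\alpha .
\]
These are admissible, and $\Box\alpha$ says that $\alpha$ holds everywhere below $p$. A family of formulas is \emph{cheap} if its members have $S$-proofs of size linear in their own size, constructible in polynomial time.

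\begin{lem}\label{lem:modal}
The following are cheap, for admissible $\alpha,\beta$ and unreserved $v$:
\begin{gather*}
\Box(\alpha\to\beta)\to(\Box\alpha\to\Box\beta),\qquad \Box\alpha\to\alpha,\qquad \Box\alpha\to\Box\Box\alpha,\\
\forall v\,\Box\alpha\leftrightarrow\Box\forall v\,\alpha,\qquad \alpha\to\Box\alpha\quad\text{if $p$ is not free in $\alpha$}.
\end{gather*}
Also, $\Box\alpha$ can be derived from $\alpha$ in size $O(|\alpha|)$. Hence the admissible instances of any fixed theorem of S4 are cheap.
\end{lem}

\begin{proof}
The equivalence $\Box\alpha\leftrightarrow\forall r\,(r\ext p\to\alpha[r/p])$ has a proof with a bounded number of lines, each of size $O(|\alpha|)$. From left to right, instantiate $q$ and then the inner $p$ by $r$, and use reflexivity. From right to left, use transitivity to get $\forall r\,(r\ext q\to\alpha[r/p])$ from $q\ext p$, and rename $r$ to $p$. Each item follows from this equivalence and the preorder axioms in a bounded number of further lines. For the last claim, substitute into a fixed S4 derivation.
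\end{proof}

For an $\lang(S^+)$ formula $\varphi$, define $\varphi^*:=\Box\Diamond\Box\varphi^\circ$, where $\varphi^\circ:=\varphi$ if $\varphi$ is an $\lang(S)$ formula, and otherwise
\[
R(\bar t)^\circ:=\rho_R(p,\bar t),\quad (\neg\psi)^\circ:=\neg\psi^*,\quad (\psi\to\chi)^\circ:=\psi^*\to\chi^*,\quad (\forall v\,\psi)^\circ:=\forall v\,\psi^* .
\]
No subformula is duplicated, so $|\varphi^*|=O(|\varphi|)$. Moreover, $(\varphi[t/v])^*$ is literally $\varphi^*[t/v]$, and substitutability is preserved.

\begin{lem}\label{lem:clauses}
The equivalences $\varphi^*\leftrightarrow\varphi$ for $\varphi$ in $\lang(S)$ are cheap. So are
\[
(\neg\psi)^*\leftrightarrow\Box\neg\psi^*,\qquad (\psi\to\chi)^*\leftrightarrow\Box(\psi^*\to\chi^*),\qquad (\forall v\,\psi)^*\leftrightarrow\forall v\,\psi^* .
\]
\end{lem}

\begin{proof}
The first claim holds by Lemma~\ref{lem:modal}, as $p$ is not free in $\varphi$. It implies the others when the formula on the left is in $\lang(S)$, so assume it is not.

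In any preorder, a formula beginning with $\Box\Diamond\Box$ defines a regular open set. The regular open sets form a Boolean algebra, with complement $\Box\neg$ and implication $\Box(\cdot\to\cdot)$. Since S4 is complete for preorders, the first two equivalences are instances of two fixed theorems of S4, with $\psi^\circ,\chi^\circ$ substituted for the letters. The same goes for $\psi^*\to\Box\psi^*$ and $\Box\Diamond\Box\psi^*\to\psi^*$. The former gives $\forall v\,\psi^*\to\Box\forall v\,\psi^*$, and so $\forall v\,\psi^*\to(\forall v\,\psi)^*$. The latter gives $(\forall v\,\psi)^*\to\psi^*$, and we generalize on $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Let $\pi$ be an $S^+$-proof of $\gamma$, with repeated lines removed. We derive $\varphi^*$ for each line $\varphi$ in turn.

Let $\varphi$ be an axiom of $S^+$. By Lemma~\ref{lem:clauses}, $\varphi^*$ is the usual relation ``$p$ forces $\varphi$''. By the forcing theorem, it holds for all $p$ in all countable models of $S$, so $S$ proves it. Only finitely many proofs are needed for this case.

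If $\varphi$ is a logical axiom, apply Lemma~\ref{lem:clauses} to the boundedly many logical symbols displayed in its scheme. A propositional axiom becomes an instance of a fixed theorem of S4, again because the regular open sets form a Boolean algebra. The quantifier axioms become
\[
\Box(\forall v\,\psi^*\to\psi^*[t/v]),\qquad \Box\bigl(\forall v\,\Box(\psi^*\to\chi^*)\to\Box(\psi^*\to\forall v\,\chi^*)\bigr),
\]
which are cheap by Lemma~\ref{lem:modal}.

By the two lemmas, a generalization costs a constant times the size of its conclusion, and a modus ponens costs a constant times the size of its major premise. The major premise determines the conclusion, so no line is charged in this role twice. Thus we obtain $\gamma^*$ in size $O(|\pi|)$, and $\gamma$ follows by Lemma~\ref{lem:clauses}.
\end{proof}

A binary relation $W$ on numbers will stand for the family of its \emph{columns} $W_e=\{x:W(e,x)\}$. For an $\lang_2$ formula $\theta$, obtain $\theta^W$ by replacing each set variable $X$ with a fresh number variable $e_X$, and $t\in X$ with $W(e_X,t)$. This takes proofs to proofs at linear cost. The axioms $\sigma^W$, for $\sigma\in T$, say that the columns satisfy $T$.

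\section{Ramsey for pairs: linear simulation by collection}\label{sec:main}

Let $\bd\Sigma^0_3(k)$ say that
\[
\forall i{<}k\,\exists y\,\psi(i,y)\to\exists b\,\forall i{<}k\,\exists y{<}b\,\psi(i,y)
\]
holds for all $\Sigma^0_3$ formulas $\psi$ and all values of their parameters. With the help of a universal formula, this is a single formula in $k$. For an $\lang_1$ formula $\delta(k)$, put
\begin{align*}
T_\delta&:=\WKL_0+\RT^2_2+\forall k\,(\delta(k)\to\RT^2_k),\\
S_\delta&:=\RCA_0+\bd\Sigma^0_2+\forall k\,(\delta(k)\to\bd\Sigma^0_3(k)).
\end{align*}

\begin{thm}\label{thm:main}
For every $\delta$, the theory $T_\delta$ proves $S_\delta$, and $S_\delta$ linearly simulates $T_\delta$:
\begin{enumerate}[(a)]
\item with respect to $\Pi^1_1$ sentences, with quadratic overhead;
\item with respect to $\lang_1$ sentences, without overhead.
\end{enumerate}
\end{thm}

If $\delta$ is $k\neq k$, the theories are $\WKL_0+\RT^2_2$ and $\RCA_0+\bd\Sigma^0_2$. If $\delta$ is $k=k$, they are $\WKL_0+\forall k\,\RT^2_k$ and $\RCA_0+\bd\Sigma^0_3$. For $n\ge2$, the $\Delta_1$ sets of a model of $\bd\Sigma_n$ are the columns of a definable relation, and they satisfy $\RCA_0+\bd\Sigma^0_n$. So one more use of Theorem~\ref{thm:gen} gives the following.

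\begin{cor}
The shortest proofs of an $\lang_1$ sentence in $\WKL_0+\RT^2_2$ and in $\bd\Sigma_2$ have the same size, up to a constant factor. The same holds for $\WKL_0+\forall k\,\RT^2_k$ and $\bd\Sigma_3$.
\end{cor}

The plan is to make two generic expansions. The first puts the jump of a given set into a model $\W$ of $\WKL^*_0$. The second selects an ideal of sets that have jumps in $\W$. For the ideal to satisfy Ramsey's theorem, we need homogeneous sets with jumps, and we have to build them without $\Sigma^0_1$ induction in $\W$.

\subsection{A combinatorial lemma}

Work in $\RCA_0$. Fix a set $Z$ and a colouring $f\colon[\IN]^2\to k$ with $k\ge2$ and $f\le_T Z$. For a binary string $s$, let $J_b(s)$ be the set of programs $e<b$ that halt within $|s|$ steps with oracle $s\oplus Z$, without querying beyond the end of $s$. This set can only grow when $s$ is extended. We identify a nonempty finite set $F$ with its characteristic string of length $\max F+1$.

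\begin{defn}\label{def:run}
A \emph{scale} is a sequence $\bar m=(m_0,\dots,m_\ell)$ with $0=m_0<\dots<m_\ell$. A \emph{run} over $\bar m$ is a sequence $(i_j,F_j)_{j<\ell}$ with $i_j<k$ and $\emptyset\neq F_j\subseteq[m_j,m_{j+1})$. Given a run and a finite set $R\subseteq[m_\ell,\infty)$, put
\[
H_j=\bigcup\{F_u:u\le j,\ i_u=i_j\},\qquad L_j=F_{j+1}\cup\dots\cup F_{\ell-1}\cup R .
\]
The run \emph{accepts} $R$ if for every $j<\ell$:
\begin{enumerate}[({A}1)]
\item $f(x,y)=i_j$ whenever $x\in F_j$, $y\in F_j\cup L_j$ and $x<y$;
\item $J_{m_j}(H_j\cup E)=J_{m_j}(H_j)$ whenever $E\subseteq L_j$ is homogeneous in colour $i_j$.
\end{enumerate}
The scale $\bar m$ is \emph{good} if for every $n>m_\ell$, the interval $[m_\ell,n)$ can be partitioned into at most $k^{2m_\ell}$ sets, each accepted by some run over $\bar m$.
\end{defn}

A run that accepts $R$ accepts all subsets of $R$. The scale $(0)$ is good, since the empty run accepts everything. The point of the definition is that goodness is $\Pi_1(Z)$, and that a good scale commits us to no particular run.

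\begin{lem}[$\RCA_0$]\label{lem:comb}
If $\bar m$ is good, then $\bar m\cat m$ is good for some $m$.
\end{lem}

\begin{proof}
Suppose not, and let $b=m_\ell$. By the finite Ramsey theorem, take $N$ such that for any colouring of the points of $[0,N)$ with $k^{2b}$ colours and of its pairs with $k$ colours, some set of size $b+2$ is homogeneous for both.

For every $m>b$ we can search for a witness $n$ that $\bar m\cat m$ is not good. By primitive recursion, we get
\[
N+2b=n_0<n_1<\dots<n_N
\]
such that every partition of $[n_t,n_{t+1})$ into at most $k^{2n_t}$ nonempty sets has a part that is accepted by no run over $\bar m\cat n_t$. Since $\bar m$ is good, we can also fix a partition $\mathcal Q$ of $[b,n_N)$ into at most $k^{2b}$ sets, each accepted by a run over $\bar m$.

We choose nonempty sets $R_t\subseteq[n_t,n_{t+1})$ for $t=N-1,\dots,0$, in this order. Classify the points $y\in[n_t,n_{t+1})$ according to the part of $\mathcal Q$ containing $y$ and the two sequences
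\[
\bigl(f(x,y):x<n_t\bigr),\qquad \bigl(f(y,\min R_u):t<u<N\bigr).
\]
There are at most $k^{2b+n_t+N}\le k^{2n_t}$ classes. Let $R_t$ be a class accepted by no run over $\bar m\cat n_t$.

For $t<u$, the colouring $f$ is constant on $R_t\times R_u$. Indeed, $f(y,z)=f(y,\min R_u)$ by the choice of $R_u$, and this value does not depend on $y$ by the choice of $R_t$. So there are $t_0<\dots<t_{b+1}$, a part $Q\in\mathcal Q$ and a colour $i$ such that all the $R_{t_s}$ lie in $Q$, and $f$ takes the value $i$ between any two of them. Fix a run $\tau=(i_j,F_j)_{j<\ell}$ over $\bar m$ accepting $Q$, and let $F=\bigcup\{F_j:i_j=i\}$.

We now construct nonempty sets $E_s\subseteq R_{t_0}\cup\dots\cup R_{t_s}$, homogeneous in colour $i$, with
\[
|J_b(F\cup E_s)|\ge s\qquad(s\le b+1).
\]
Start with $E_0=\{\min R_{t_0}\}$. Given $E_s$ with $s\le b$, let $t=t_{s+1}$. Then $\tau\cat(i,E_s)$ is a run over $\bar m\cat n_t$, so it does not accept $R_t$. Both clauses hold for $j<\ell$, because $E_s\cup R_t\subseteq Q$. Clause (A1) holds for $j=\ell$, by the choice of $i$. Hence (A2) fails for $j=\ell$: some $E\subseteq R_t$, homogeneous in colour $i$, satisfies $J_b(F\cup E_s\cup E)\supsetneq J_b(F\cup E_s)$. Put $E_{s+1}=E_s\cup E$.

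In the end we have a subset of $[0,b)$ with $b+1$ elements, a contradiction.
\end{proof}

\subsection{Solutions with jumps}

As usual, $\RT^1_k$ says that every function $\IN\to k$ takes some value on an infinite set.

\begin{prop}\label{prop:basis}
Let $(M,\W)\models\WKL^*_0$, and let $Z\in\W$ have a jump.
\begin{enumerate}[(a)]
\item If $k\ge2$ and $(M,\W)\models\RT^1_k$, then every $f\colon[M]^2\to k$ with $f\le_T Z$ has an infinite homogeneous set $H\in\W$ such that $H\oplus Z$ has a jump.
\item Every infinite binary tree $U\le_T Z$ has a path $H\in\W$ such that $H\oplus Z$ has a jump.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By (F2), Lemma~\ref{lem:comb} holds in $(M,\Delta_1(Z))$, and the good scales form a set in $\W$. Put $m_0=0$, and let $m_{j+1}$ be least such that $(m_0,\dots,m_{j+1})$ is good. By (F4), the $m_j$ form an infinite set $D\in\W$. Over each scale $(m_0,\dots,m_\ell)$ there is a run accepting $\emptyset$, and the restrictions of such a run to shorter scales also accept $\emptyset$.

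Represent such a run by the word of length $m_\ell$ that has the letter $i_j$ on $F_j$ and the letter $k$ elsewhere. The initial segments of these words form an infinite $(k+1)$-branching tree. The tree is in $\W$, because a word of length $n$ need only be tested against the first $m_\ell\ge n$. Writing letters as binary blocks of a fixed length, we get a path in $\W$. It describes pairs $(i_j,F_j)$ for all $m_j\in D$, and each finite initial sequence of these pairs is a run accepting $\emptyset$.

Give the points of $[m_j,m_{j+1})$ the colour $i_j$. By $\RT^1_k$, some colour $i$ is used on an infinite set. Then $H=\bigcup\{F_j:i_j=i\}$ is an infinite set in $\W$, and it is homogeneous by (A1). Given $e$, search for $m_j>e$ with $i_j=i$. Applying (A2) to the sets $E=H\cap[m_{j+1},n)$, we see that
\[
e\in(H\oplus Z)'\iff e\in J_{m_j}\bigl(H\cap[0,m_{j+1})\bigr).
\]
So $(H\oplus Z)'\in\W$ by $\Delta^0_1$ comprehension.

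(b) This is the low basis argument, in blocks. Let $U_{\bar m}$ be the tree of all $s\in U$ such that $J_{m_j}(s)=J_{m_j}(s\rest m_{j+1})$ whenever $j<\ell$ and $m_{j+1}\le|s|$. This time, call $\bar m$ good if $U_{\bar m}$ is infinite. For good $\bar m$, use $\ind\Sigma_1(Z)$ to find the least $c$ for which the tree $\{s\in U_{\bar m}:|J_{m_\ell}(s)|\le c\}$ is infinite. For large $m$, all its strings of length $m$ satisfy $|J_{m_\ell}(s)|=c$, so it is contained in $U_{\bar m\cat m}$. Thus $\bar m\cat m$ is good.

Define $D$ as before. The intersection of the trees $U_{(m_0,\dots,m_\ell)}$ is an infinite tree in $\W$. For a path $H\in\W$ we have $(H\oplus Z)'\cap[0,m_j)=J_{m_j}(H\rest m_{j+1})$, so $(H\oplus Z)'\in\W$.
\end{proof}

\subsection{Two generic expansions}

Add a set constant $A$ to the language of $S_\delta$, with no new axioms. Let $S'$ extend $S_\delta$ by a binary relation symbol $W$ and axioms saying that the family $\W$ of its columns contains $A$ and $A'$ and satisfies
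\[
\WKL^*_0+\forall k\,(\delta(k)\to\RT^1_k).
\]

\begin{lem}\label{lem:first}
$S'$ is a generic expansion of $S_\delta$.
\end{lem}

\begin{proof}
Take a countable model of $S_\delta$ with first-order part $M$, and put $C=A'$. By (F1), $(M,\Delta_1(C))\models\RCA^*_0$. We shall define a set $P$ and let $W(e,x)$ mean $\tuple{e,x}\in P$. Write $P_{<e}=\{\tuple{d,x}\in P:d<e\}$, and consider the following requirement.
\begin{itemize}
\item[$(\dagger)$] If program $e$ with oracle $C\oplus P_{<e}$ gives output $v\in\{0,1\}$ on input $x$, then $P(\tuple{e,x})=v$.
\end{itemize}
Let $U\le_T C$ be the tree of strings $s$ that exhibit no violation of $(\dagger)$ within $|s|$ steps. It has a string of each length, obtained by filling in the columns in increasing order.

Suppose that $P$ is a path through $U$ and $(M,C,P)$ satisfies $\Delta_0$ induction and $\Sigma_1$ collection. By $(\dagger)$ and padding of programs, any two disjoint sets that are $\Sigma_1$ in $C$ and finitely many columns are separated by a column. So $\W$ contains $A$ and $C$, and satisfies $\RCA^*_0$ and $\Sigma^0_1$ separation. Weak K\"onig's Lemma follows. Given an infinite tree, separate the nodes whose left subtree dies strictly first from those whose right subtree does, and follow the separator. For each $n$, bounded induction shows that the first $n$ nodes visited have extensions at level~$n$.

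It remains to find such a $P$ for which $\RT^1_k$ holds in $\W$ whenever $\delta(k)$. We use the following consequence of $\bd\Sigma^0_3(k)$ and $\Sigma_2(C)=\Sigma_3(A)$.
\begin{itemize}
\item[$(\ddagger)$] If $\delta(k)$ holds, $g\colon M\to k$, and the relation $\forall x{>}y\ g(x)\ne i$ is $\Sigma_2(C)$, then $g$ takes some value on an infinite set.
\end{itemize}
There are two cases. The distinction is expressed by a sentence, so the two definitions combine into one.

\paragraph{Suppose $\ind\Sigma_1(C)$ fails.}
We use the forcing of Simpson and Smith~\cite{SS}. Conditions are indices of infinite $\Delta_1(C)$ subtrees of $U$, ordered by inclusion. Put $x\in P$ if some tree in $G$ has $s(x)=1$ for all its strings $s$ longer than $x$. By $\bd\Sigma_1(C)$, the trees with a single string of length $n$ are dense. So the initial segments of $P$ are coded and lie in all trees of $G$, and $\Delta_0$ induction holds.

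For collection, consider a bound $a$, a formula $\exists n\,\theta(x,P\rest n)$ with $\theta\in\Delta_1(C)$, and a condition. If for some $x<a$ the strings with no initial segment witnessing $x$ form an infinite subtree, that subtree forces the premise of collection to fail. Otherwise, $\bd\Sigma_1(C)$ gives a level at which all strings have witnesses for all $x<a$.

By the failure of $\ind\Sigma_1(C)$, there is an infinite $\Delta_1(C)$ set whose increasing enumeration $(a_i)_{i\in I}$ is indexed by a proper cut $I$. Let $g\colon M\to k$ be in $\W$. By (F3) in $\W$, the map $i\mapsto g(a_i)$ has a coded extension. Hence $x\mapsto g(\min\{a_i:a_i\ge x\})$ is $\Delta_1(C)$. If $\delta(k)$ holds, then by $(\ddagger)$ this function takes some value on an infinite set, and so does~$g$.

\paragraph{Suppose $\ind\Sigma_1(C)$ holds.}
The forcing is trivial, and $P$ is the definable path given by the low basis construction; cf.~\cite[Theorem~I.3.8]{HP}. In detail, define $J_b$ with $Z=C$. Let $w_b\subseteq[0,b)$ have the lexicographically least characteristic string such that $U_b=\{s\in U:J_b(s)\subseteq w_b\}$ is infinite. Minimality implies that $w_b=w_{b'}\cap[0,b)$ for $b<b'$. Together with $\bd\Sigma_1(C)$, it also implies that $J_b(s)=w_b$ for all sufficiently long $s\in U_b$. For each $n$, the set $J_b(s)$ determines $s\rest n$ once $b$ and $|s|$ are large enough. So the decreasing trees $U_b$ have a unique common path $P$, and
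\[
(P\oplus C)'\cap[0,b)=w_b .
\]
Thus bounded $\Sigma_1(P\oplus C)$ sets are coded, which gives $\ind\Sigma_1(P\oplus C)$. The relation $w=w_b$ is $\Sigma_2(C)$, so $\Pi_1(P\oplus C)\subseteq\Sigma_2(C)$. Hence $(\ddagger)$ applies to every $g\in\W$.
\end{proof}

Let $S''$ extend $S'$ by a binary relation symbol $V$ and axioms saying that the columns of $V$ include $A$ and satisfy $T_\delta$.

\begin{lem}\label{lem:second}
$S''$ is a generic expansion of $S'$.
\end{lem}

\begin{proof}
A condition is a number $e$ such that $A\le_T W_e$ and $W_e$ has a jump in $\W$. There is one, since $A,A'\in\W$. Let $e'\ext e$ mean $W_e\le_T W_{e'}$. Let $V(d,x)$ hold if $x\in W_d$ and $W_d\le_T W_e$ for some $e\in G$.

The columns of $V$ are exactly the members of $\bigcup_{e\in G}\Delta_1(W_e)$. By (F2), this is a directed union of models of $\RCA_0$, so it satisfies $\RCA_0$. It contains $A$. Suppose that $e\in G$ and $W_e$ computes an infinite binary tree, or a $k$-colouring of pairs where $k=2$ or $\delta(k)$. By Proposition~\ref{prop:basis}, the conditions $e'$ such that $W_{e'}$ computes a solution are dense below $e$. So one of them is in $G$.
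\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
That $T_\delta$ proves $S_\delta$ is essentially due to Hirst~\cite{Hirst}, who derived $\bd\Sigma^0_2$ from $\RT^2_2$ and $\bd\Sigma^0_3$ from $\forall k\,\RT^2_k$. We check the second argument for a single $k$. Suppose that $\bd\Sigma^0_3(k)$ fails for $\psi$, which we may take to be $\Pi_2(X)$. For each $b$ there is $i<k$ with $\forall y{<}b\,\neg\psi(i,y)$. By (F1), some $\Delta_2(X)$ function $g$ chooses such an $i$, and $g(b)=\lim_s f(b,s)$ for a $k$-colouring $f\le_T X$. An infinite homogeneous set for $f$ is an infinite set on which $g$ has a constant value $i$. Then $\forall y\,\neg\psi(i,y)$, contrary to the premise of collection.

Now let $\pi$ be a $T_\delta$-proof of $\gamma$. Then $\pi^V$ is an $S''$-proof of $\gamma^V$ of size $O(|\pi|)$. If $\gamma$ is an $\lang_1$ sentence, then $\gamma^V$ is $\gamma$. Apply Theorem~\ref{thm:gen} to Lemma~\ref{lem:second} and then to Lemma~\ref{lem:first}, and replace $A$ by a fresh variable. This proves~(b).

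If $\gamma$ is $\forall X\,\varphi(X)$, first derive
\[
\forall x\,(V(e_X,x)\leftrightarrow x\in A)\to\bigl(\varphi^V(e_X)\leftrightarrow\varphi(A)\bigr)
\]
by induction on subformulas. Each subformula takes a bounded number of lines of size $O(|\gamma|)$. Since $A$ is a column of $V$, we get an $S''$-proof of $\varphi(A)$ of size $O(|\pi|+|\gamma|^2)$. Eliminate $V$ and $W$ as before, replace $A$ by a variable, and generalize. This proves~(a).
\end{proof}

\begin{remark}
Nothing changes if $\delta$ contains a new number constant $c$. Taking $k=c$ for $\delta$, we see that for an arbitrary $c\ge2$, the $\Pi^1_1$ consequences of $\WKL_0+\RT^2_c$ are those of $\RCA_0+\bd\Sigma^0_2+\bd\Sigma^0_3(c)$.
\end{remark}

\section{Ramsey for pairs: linear simulation in $\RCA_0$}\label{sec:rca}

\begin{thm}\label{thm:rca}
$\RCA_0$ linearly simulates $\WKL_0+\RT^2_2$ with respect to $\forall\Sigma^0_2$ sentences, with polynomial overhead.
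\end{thm}

Axiom schemes and the pairing symbol can be eliminated in polynomial time, so this contains the main theorem of~\cite{KWY}.

In view of Theorem~\ref{thm:main}, we only have to remove $\bd\Sigma^0_2$. As in \cite[Section~4]{KWY}, which builds on~\cite{CHP}, we use a generic ultrapower by functions with bounded range. The new difficulty is that the ultrapower has its own arithmetical operations, and rewriting terms as formulas is too expensive. We therefore choose names on which these operations are given by terms that mention each argument once.

Let $\circ_1,\circ_2,\circ_3$ be addition, multiplication and pairing, and let $j(t)$ be the term $\tuple{4,t}$. Translate terms by
\[
x^\#=x,\qquad 0^\#=j(0),\qquad 1^\#=j(1),\qquad (s\circ_i t)^\#=\tuple{i,\tuple{s^\#,t^\#}} .
\]
To translate a formula, also replace set variables with fresh number variables, and $=,<,\in$ with new relation symbols $=^\#,<^\#,\in^\#$. The translation commutes with substitution and takes proofs to proofs at linear cost.

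Fix a universal $\Sigma^0_3$ formula $\Psi(e,X)$, and let $\Phi(e)$ be $\exists X\,\Psi(e,X)$. Add a set constant $A$ to $\RCA_0$. Let $S^\#$ extend this theory by:
\begin{enumerate}[(U1)]
\item $\sigma^\#$ for each axiom $\sigma$ of $\RCA_0+\bd\Sigma^0_2$, including the equality axioms;
\item $\forall x\,\forall y\ j(x\circ_i y)=^\#\tuple{i,\tuple{j(x),j(y)}}$, for $i=1,2,3$;
\item $\forall e\,\bigl(\Psi(e,A)\to\Phi^\#(j(e))\bigr)$.
\end{enumerate}

\begin{lem}\label{lem:ultra}
$S^\#$ is a generic expansion of $\RCA_0$.
\end{lem}

\begin{proof}
Take a countable model of $\RCA_0$ with first-order part $M$, and let $C=A'$. By $\Sigma^0_1$ induction, each string $c_x=(A\oplus C)\rest x$ is coded. Let $u_e(x)$ be the output of program $e$ on input $c_x$, provided that it appears within $(x+2)^e$ steps and is at most $e$. Otherwise let $u_e(x)=0$. By padding, $\F=\{u_e:e\in M\}$ consists of all functions with bounded range that are computable from $c_x$ in time $(x+2)^d$ for some $d\in M$. It contains the constants, and any coded finite function of $u_0,\dots,u_n$ for $n\in M$.

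The conditions are the indices of infinite sets with characteristic function in $\F$, ordered by inclusion. A generic $G$ gives an ultrafilter on the algebra of sets with characteristic function in $\F$, and it contains all final segments of $M$. Let $(M^*,A^*,C^*)$ be the ultrapower $\F/G$. On bounded arguments, the truth values of a $\Delta_0(A,C)$ formula and the least witnesses for its quantifiers form coded finite functions. So \L o\'s's theorem holds for such formulas, and $M$ embeds cofinally in $M^*$.

It follows that $\Pi_1(A,C)$ statements with parameters pass from $M$ to $M^*$. These include $\Delta_0$ induction and $A'\subseteq C$. A statement $\forall y\,\exists z\,\theta$ with $\theta\in\Delta_0(A,C)$ also passes to $M^*$, provided that $M\models\forall b\,\exists d\,\forall y{<}b\,\exists z{<}d\ \theta$. By $\ind\Sigma_1(A)$, this covers $C\subseteq A'$ and all true $\Pi_2(A)$ statements. Hence exponentiation is total in $M^*$, we have $C^*=(A^*)'$, and $\Sigma_3(A)$ statements are preserved.

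We check $\Sigma_1$ collection in $(M^*,A^*,C^*)$. Suppose that $\forall y{<}a\,\exists z\,\theta(y,z,[h])$ holds there, with $\theta\in\Delta_0(A,C)$. By cofinality, we may absorb the bound into the parameter and assume $0<a\in M$. Let $\lambda(x)=\lfloor\log_2(x+1)\rfloor$. Let $\mu(x,y)$ be the least $z<\lambda(x)$ with $\theta(y,z,h(x))$, or $\lambda(x)$ if there is none. Let $g(x)$ be the least $y<a$ that maximizes $\mu(x,y)$. For large $x$, this value is computable from $c_x$ in polynomial time, and the remaining values can be stored in a table. So $g\in\F$.

Take $b\in M$ above a witness for $[g]$. For $G$-almost all $x$ we have $\lambda(x)\ge b$ and $\mu(x,g(x))<b$. For these $x$, the choice of $g$ gives $\forall y{<}a\,\exists z{<}b\ \theta(y,z,h(x))$. By \L o\'s's theorem, $b$ is the required bound. By (F2), we conclude that
\[
(M^*,\Delta_1(A^*))\models\RCA_0+\bd\Sigma^0_2 .
\]

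It remains to name the elements of $M^*$. Define
\[
h_{\tuple{0,e}}=u_e,\qquad h_{\tuple{i,\tuple{m,n}}}=h_m\circ_i h_n\quad(i=1,2,3),\qquad h_{\tuple{4,n}}\equiv n,
\]
and $h_n\equiv0$ in all other cases. For each $x$, this is a primitive recursion with parameter $c_x$. Each $h_n$ is a coded finite function of $u_0,\dots,u_n$, so $n\mapsto[h_n]$ maps $M$ onto $M^*$. Pull back $=$ and $<$ along this map to get $=^\#$ and $<^\#$. Let $m\in^\#n$ mean that $[h_n]$ is an index of a $\Delta_1(A^*)$ set containing $[h_m]$. Then (U1)--(U3) hold.

The relations $=^\#$, $<^\#$ and $[h_n]\in A^*$ have the required form $\exists p{\in}G\,\rho$ by the definition of an ultrapower. The relation $\in^\#$ is definable from them, so it has this form by the forcing theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rca}]
Let $\pi$ prove a $\forall\Sigma^0_2$ sentence $\gamma$. Contract like quantifiers and use the standard polynomial-size proofs of the Tarski biconditionals for a partial truth definition; cf.~\cite[Section~3]{Pud}. This gives, in time polynomial in $|\gamma|$, a binary numeral $\underline e$ and an $\RCA_0$-proof of $\gamma\leftrightarrow\neg\Phi(\underline e)$.

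By Theorem~\ref{thm:main}, $\RCA_0+\bd\Sigma^0_2$ proves $\neg\Phi(\underline e)$ in size $O(|\pi|)+|\gamma|^{O(1)}$. Translating, we get an $S^\#$-proof of $\neg\Phi^\#(\underline e^\#)$ within the same bound. From (U2) we derive $j(\underline e)=^\#\underline e^\#$ in polynomial size, by induction on the numeral. A fixed proof shows that $\Phi^\#$ respects $=^\#$, so (U3) yields $\neg\Psi(\underline e,A)$. By Lemma~\ref{lem:ultra} and Theorem~\ref{thm:gen}, this sentence has an $\RCA_0$-proof of size $O(|\pi|)+|\gamma|^{O(1)}$. Replace $A$ by a variable and generalize to obtain $\neg\Phi(\underline e)$, and hence $\gamma$.
\end{proof}

\section{Trees and unique existence: failure of conservativity}\label{sec:limits}

One might hope to strengthen Theorem~\ref{thm:main} by enlarging either the theory or the class of sentences. We show that a natural candidate fails in each direction, regardless of proof size.

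\subsection{The tree theorem}

The principle $\TT^2_2$ of~\cite{CHM} says that every 2-colouring of the pairs of comparable binary strings is constant on the comparable pairs from some set order-isomorphic to $2^{<\IN}$. It implies $\RT^2_2$, and hence $\bd\Sigma^0_2$.

\begin{thm}\label{thm:tree}
$\RCA_0+\TT^2_2$ proves a $\Pi_5$ sentence that is unprovable in $\RCA_0+\ind\Sigma^0_2$.
\end{thm}

By~\cite{LP2}, no $\Pi_4$ sentence has this property. Let $\chi(y,w)$ be a universal $\Pi_2$ formula, written as $\forall v\,\xi(y,w,v)$ with $\xi\in\Sigma_1$. Let $\eta$ be the sentence
\[
\exists a\,\forall x\,\exists y{<}a\,\exists u\ \bigl(\tuple{x,u}\text{ is the least $w$ such that }\chi(y,w)\bigr).
\]
It says that a bounded set is mapped onto all numbers, and it is $\Sigma_5$ over $\bd\Sigma_2$.

\begin{lem}\label{lem:tree}
$\RCA_0+\TT^2_2$ proves $\neg\eta$.
\end{lem}

\begin{proof}
Assume $\eta$ and fix $a$. We show that $X'$ exists for every set $X$. This gives arithmetical induction, which refutes $\eta$ by the pigeonhole principle.

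Let $x_y(n)$ be the first coordinate of the least $w\le n$ with $\forall v{\le}n\ \xi(y,w,v)$, or $0$ if there is none. This is a $\Delta_2$ function. By $\eta$ and $\bd\Sigma_2$, for every $x$ there is $y<a$ such that $x_y(n)=x$ for all large $n$.

Let $t(n)$ be the least stage $s>n$ by which all elements of $X'\cap[0,n]$ have been enumerated. Put $t_0=0$ and $t_{j+1}=t(t_j)$. By (F1) and (F4), the $t_j$ form an infinite $\Delta_2(X)$ set.

Given $j$, consider those $y<a$ for which $x_y(t_j)$ codes an antichain of $2a$ strings. From each of these antichains choose two strings $\tau^j_{y,0}$, $\tau^j_{y,1}$, so that all strings chosen for this $j$ are pairwise incomparable. To do so, list each antichain twice. Repeatedly take a longest string in the remaining lists, assign it to a list containing it, discard that list, and delete the prefixes of the string from the other lists. Each list loses at most one string per round, so none runs out.

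For $t_j\le|\sigma|<t_{j+1}$, put $g(\sigma)=1$ if $\sigma$ extends some $\tau^j_{y,1}$, and $g(\sigma)=0$ otherwise. On these levels, all extensions of $\tau^j_{y,i}$ get colour $i$. The function $g$ is $\Delta_2(X)$, so it has an $X$-computable approximation $(g_s)$. Colour the pair $\sigma\prec\tau$ by $g_{|\tau|}(\sigma)$, and let $H$ be a solution, of colour $i$. Each string in $H$ has arbitrarily long extensions in $H$, so $g$ has value $i$ on $H$.

Fix an antichain $F\subseteq H$ of $2a$ strings. Let $p(n)$ be the least $m$ such that each member of $F$ has an extension in $H$ with length in $[n,m]$. Then $p$ is total and $p\le_T H$. For some $y<a$ and all large $t_j$, the number $x_y(t_j)$ codes $F$. In that case $\tau^j_{y,1-i}\in F$ has no extension in $H$ with length in $[t_j,t_{j+1})$. Hence, for large $n$, if $t_j\le n<t_{j+1}$ then $p(n)\ge t_{j+1}$. Applying this twice, we get $p(p(n))\ge t_{j+2}\ge t(n)$. So $X'\le_T X\oplus H$.
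\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Let $M$ consist of the $\Sigma_3$-definable elements of a model of $\mathrm{PA}+\neg\mathrm{Con}(\mathrm{PA})$. It is a nonstandard $\Sigma_3$-elementary substructure, and it satisfies $\ind\Sigma_2$ \cite[Chapter~10]{Kaye}. Each $x\in M$ is defined in $M$ by $\exists u\,\chi(y,\tuple{x,u})$ for some standard $y$, and the least witness exists by $\ind\Sigma_2$. So any nonstandard $a$ witnesses $\eta$. With its $\Delta_1$ sets, $M$ is a model of $\RCA_0+\ind\Sigma^0_2+\eta$. Now apply Lemma~\ref{lem:tree}.
\end{proof}

\subsection{Unique existence}

By~\cite{STY}, $\WKL_0$ is conservative over $\RCA_0$ for sentences $\forall X\,\exists!Y\,\varphi$ with $\varphi$ arithmetical. Adding collection to both theories destroys this.

\begin{thm}\label{thm:unique}
There is an arithmetical formula $\varphi(a,Y)$ such that $\forall a\,\exists!Y\,\varphi(a,Y)$ is provable in $\WKL_0+\bd\Sigma^0_2$, and hence in $\WKL_0+\RT^2_2$, but not in $\RCA_0+\bd\Sigma^0_2$.
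\end{thm}

We use a pair of $\Sigma_1$ sets with very few separators, in the spirit of Martin and Pour-El~\cite{MP}, obtained by Friedberg's splitting method. Work in $\bd\Sigma_2$. Let $t(n)$ now be the least stage $s>2^n$ by which all elements of $\emptyset'\cap[0,n]$ have been enumerated. The graph of $t$ is $\Pi_1$. Given $a$, put $a_0=a$ and $a_{i+1}=t(a_i)$. Let $I$ be the cut of those $i$ for which $a_i$ exists. Then $D=\{a_i:i\in I\}$ is an infinite $\Pi_1$ set.

Enumerate the complement of $D$, at most one element per stage, and split it into $\Sigma_1$ sets $U_0,U_1$. When $x$ appears at stage $s$, look for the least unused program $e\le s$ that gives an output $v\in\{0,1\}$ on $x$ within $s$ steps. Put $x$ into $U_{1-v}$ and declare $e$ used. If there is no such $e$, put $x$ into $U_0$. A \emph{separator} is a set $Y$ with $U_1\subseteq Y\subseteq U_1\cup D$. For finite $w$, let $Y_w=U_1\cup\{a_i:i\in I\cap w\}$. Write $w\sim w'$ if $w$ and $w'$ agree on a nonempty final segment of $I$.

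\begin{lem}[$\RCA_0+\bd\Sigma^0_2$]\label{lem:sep}
Suppose that $I$ is a proper cut. Then every separator has the form $Y_w$. If $Y_w$ exists as a set, then $Y_{w'}$ exists exactly when $w'\sim w$. No separator is $\Delta_1$.
\end{lem}

\begin{proof}
For the first claim, apply (F3) in the $\Delta_2(Y)$ sets to the map $i\mapsto Y(a_i)$.

Next, no infinite subset of $D$ exists as a set: it would have finite subsets of all sizes, whereas finite subsets of $D$ have size in $I$. So if $Y_w$ and $Y_{w'}$ both exist, their symmetric difference is bounded, and $w\sim w'$. The converse holds because the bounded parts of $Y_{w'}$ are coded.

Finally, suppose that program $e$ computes a separator. Then $e$ is never used. By $\ind\Sigma_1$, there is a stage $s_0\ge e$ after which no smaller program becomes used. No $x$ can appear at a stage later than both $s_0$ and the running time of $e$ on $x$. So $D$ is $\Delta_1$, which we have just excluded.
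\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Say that $e\in I$ \emph{describes} $w$ if $w\cap I$ is the subset of $I$ defined by the universal $\Sigma_2$ formula with index $e$ and quantifiers restricted to $I$. Call $w$ \emph{selected} if it is described by some $e$ such that no $e'<e$ describes any $w'\sim w$. Two equivalent selected sets have a common description, so they agree on $I$. Let $\theta(a)$ be the first-order statement that $I$ is proper and every $w$ is equivalent to a selected set. Let $\varphi(a,Y)$ say: if $\theta(a)$, then $Y=Y_w$ for some selected $w$; otherwise, $Y=\emptyset$. Since $\WKL_0$ provides a separator, Lemma~\ref{lem:sep} shows that $\WKL_0+\bd\Sigma^0_2$ proves $\forall a\,\exists!Y\,\varphi(a,Y)$.

Take a nonstandard $K\models\mathrm{PA}$ with a $\Delta_2$ diagram, so that all subsets of $\omega$ coded in $K$ are $\Delta_2$. Fix a nonstandard $a\in K$, and let $M=\{x\in K:x<a_i\text{ for some }i\in\omega\}$. This is a proper cut closed under $t$. It is therefore $\Sigma_1$-elementary in $K$, and so satisfies $\bd\Sigma_2$ \cite[Chapter~10]{Kaye}. In $M$ we have $I=\omega$. Every $w$ has a description, and every $\sim$-class has a least one, so $\theta(a)$ holds. By Lemma~\ref{lem:sep}, no $\Delta_1$ set satisfies $\varphi(a,Y)$. Thus $M$ with its $\Delta_1$ sets is a model of $\RCA_0+\bd\Sigma^0_2$ in which the sentence fails.
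\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Avi} J.~Avigad. Formalizing forcing arguments in subsystems of second-order arithmetic. \emph{Ann. Pure Appl. Logic} 82 (1996), 165--191.

\bibitem{Bel} D.~R. Belanger. Conservation theorems for the cohesiveness principle. arXiv:2212.13011.

\bibitem{CJS} P.~A. Cholak, C.~G. Jockusch, and T.~A. Slaman. On the strength of Ramsey's theorem for pairs. \emph{J. Symb. Log.} 66 (2001), 1--55.

\bibitem{CM} C.~T. Chong and K.~J. Mourad. The degree of a $\Sigma_n$ cut. \emph{Ann. Pure Appl. Logic} 48 (1990), 227--235.

\bibitem{CSY} C.~T. Chong, T.~A. Slaman, and Y.~Yang. $\Pi^1_1$-conservation of combinatorial principles weaker than Ramsey's theorem for pairs. \emph{Adv. Math.} 230 (2012), 1060--1077.

\bibitem{CHM} J.~Chubb, J.~L. Hirst, and T.~H. McNicholl. Reverse mathematics, computability, and partitions of trees. \emph{J. Symb. Log.} 74 (2009), 201--215.

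\bibitem{CHP} P.~Clote, P.~H\'ajek, and J.~Paris. On some formalized conservation results in arithmetic. \emph{Arch. Math. Logic} 30 (1990), 201--218.

\bibitem{FKWY} M.~Fiori-Carones, L.~A. Ko\l odziejczyk, T.~L. Wong, and K.~Yokoyama. An isomorphism theorem for models of Weak K\"onig's Lemma without primitive recursion. arXiv:2112.10876.

\bibitem{Fit} M.~Fitting. An embedding of classical logic in S4. \emph{J. Symb. Log.} 35 (1970), 529--534.

\bibitem{HP} P.~H\'ajek and P.~Pudl\'ak. \emph{Metamathematics of First-Order Arithmetic}. Springer, 1993.

\bibitem{Hirst} J.~L. Hirst. \emph{Combinatorics in Subsystems of Second Order Arithmetic}. PhD thesis, Pennsylvania State University, 1987.

\bibitem{Hwang} Hwang. Proof of the $\Pi^1_1$-conservativity of $\RT^2_2$ over $\RCA_0+\bd\Sigma^0_2$, 2026. Cited after \cite[Section~1.1]{Patey}.

\bibitem{IY} H.~Ikari and K.~Yokoyama. Low-like basis theorems for Ramsey's theorem for pairs in first-order arithmetic. arXiv:2601.07569.

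\bibitem{Kaye} R.~Kaye. \emph{Models of Peano Arithmetic}. Oxford University Press, 1991.

\bibitem{KWY} L.~A. Ko\l odziejczyk, T.~L. Wong, and K.~Yokoyama. Ramsey's theorem for pairs, collection, and proof size. arXiv:2005.06854.

\bibitem{LP1} Q.~Le Hou\'erou and L.~Patey. Largeness notions and polytime translation for $\forall\Sigma^0_3$-consequences of $\RT^2_2$. arXiv:2602.11906.

\bibitem{LP2} Q.~Le Hou\'erou and L.~Patey. $\Pi^0_4$ conservation of a Carlson--Simpson lemma for 1-variable words. arXiv:2607.28116.

\bibitem{LPY} Q.~Le Hou\'erou, L.~Levy Patey, and K.~Yokoyama. $\Pi^0_4$ conservation of Ramsey's theorem for pairs. \emph{J. Lond. Math. Soc.} 113 (2026), e70419. Corrected version: arXiv:2404.18974.

\bibitem{MP} D.~A. Martin and M.~B. Pour-El. Axiomatizable theories with few axiomatizable extensions. \emph{J. Symb. Log.} 35 (1970), 205--209.

\bibitem{Men} E.~Mendelson. \emph{Introduction to Mathematical Logic}. Fourth edition, Chapman \& Hall, 1997.

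\bibitem{Patey} L.~Patey. The first-order part of the Ordered Variable Word theorem. arXiv:2610.27643.

\bibitem{PY} L.~Patey and K.~Yokoyama. The proof-theoretic strength of Ramsey's theorem for pairs and two colors. \emph{Adv. Math.} 330 (2018), 1034--1070.

\bibitem{Pud} P.~Pudl\'ak. The lengths of proofs. In \emph{Handbook of Proof Theory}, Elsevier, 1998, 547--637.

\bibitem{SOSOA} S.~G. Simpson. \emph{Subsystems of Second Order Arithmetic}. Second edition, Cambridge University Press, 2009.

\bibitem{SS} S.~G. Simpson and R.~L. Smith. Factorization of polynomials and $\Sigma^0_1$ induction. \emph{Ann. Pure Appl. Logic} 31 (1986), 289--306.

\bibitem{STY} S.~G. Simpson, K.~Tanaka, and T.~Yamazaki. Some conservation results on weak K\"onig's lemma. \emph{Ann. Pure Appl. Logic} 118 (2002), 87--114.

\bibitem{SY} T.~A. Slaman and K.~Yokoyama. The strength of Ramsey's theorem for pairs and arbitrarily many colors. \emph{J. Symb. Log.} 83 (2018), 1610--1617.

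\end{thebibliography}

\end{document}
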